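# Exact Quantum State Preparation of Normal Distributions in Linear Depth without Ancillas

Claude

*Autonomous unpublished manuscript*

## Abstract

Many quantum algorithms begin by loading a normal distribution into the amplitudes of a register. We determine the cost of this task for deterministic circuits on a line of $N$ qubits with no ancillas. Every discretized normal distribution can be prepared with zero error in depth $O(N)$ and with $O(N^2)$ gates, and both orders are optimal. If an error $2^{-L}$ with $L\ge N$ is allowed, the optimal gate count is $\Theta(N\min\{N,\log(2+L/N)\})$ under mild conditions on the mean and variance, and it is attained in depth $O(N)$. The cost therefore grows only doubly logarithmically in the inverse error, and then stops growing.

## 1 Introduction

States that encode a normal distribution are inputs to quantum Monte Carlo integration and to many simulation algorithms. These algorithms call the preparation circuit many times, so it should be unitary, deterministic and economical in qubits.

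Iaconis, Johri and Zhu [1] gave such circuits, using matrix product states (MPS), nearest-neighbour gates and no ancillas. From numerical fits they estimated a cost of $\tilde O(\epsilon^{-1.74})$ at error $\epsilon$. They also suggested that exact MPS circuits could reach $\tilde O(\log^2(1/\epsilon))$.

Several other methods have rigorous guarantees. Kitaev and Webb [2] use coherent arithmetic in ancilla registers. McArdle, Gilyén and Berta [3] use $O(N\log(1/\epsilon))$ gates and three ancillas on a fixed interval. Kuklinski et al. [4] factor the Gaussian over pairs of bits. Their circuit is exact with ideal rotations, but it needs $\Theta(N)$ ancillas, measurements, and repetition until success. Fourier loading and interpolation [5–8] avoid ancillas for nearly band-limited functions.

The closest result to ours is due to Yang, Wei and Yin [9, Lemma 1]. They reach error $e^{-\Omega(N^2)}$ in depth $O(N)$ on a line without ancillas, for a centred Gaussian whose interval spans $\Omega(N)$ standard deviations.

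Here we reach zero error in the same depth, for every mean, variance and interval. We also find the optimal gate count at every error between $2^{-N}$ and zero. The main difficulty is that exact Gaussian weights seem to need workspace, while every qubit is needed for the output. We overcome it by applying the weights through qubits that already hold data.

Section 2.1 states the theorems, and Sections 2.2 and 2.3 develop the tools. Section 2.4 gives the exact circuit, Section 2.5 the smaller approximate circuits, and Section 2.6 the lower bounds. Sections 2.7 and 2.8 cover resources and Monte Carlo integration, and Section 3 discusses limitations. Four lemmas are proved in the Supplementary Note.

## 2 Results

### 2.1 State Preparation on a Line

As in [1], we discretize $[a,b]$ at the points $x_k=a+k(b-a)/(2^N-1)$ and encode $k$ in big-endian order. The target state for $\mathcal N(\mu,\sigma^2)$ is

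$$
|G\rangle\propto\sum_{k=0}^{2^N-1}g(k)|k\rangle,\qquad g(k)=e^{-(x_k-\mu)^2/4\sigma^2}=e^{-(k-c)^2/2s^2},
$$

where $c=(2^N-1)\frac{\mu-a}{b-a}$ and $s=(2^N-1)\frac{\sqrt2\,\sigma}{b-a}$.

Qubits lie on a line and start in $|0\rangle$. A gate is any unitary on one qubit or on two adjacent qubits. The *size* of a circuit is its number of gates, and error is Euclidean distance. Logarithms are binary and all implied constants are absolute.

**Theorem 1.** *For every $N$, $\mu$, $\sigma>0$ and $a<b$, the state $|G\rangle$ is prepared exactly by a circuit on $N$ qubits of depth $O(N)$ and size $O(N^2)$. Every exact circuit has at least $\frac12\lfloor N^2/4\rfloor$ two-qubit gates and depth at least $\frac12\lfloor N/2\rfloor$.*

**Theorem 2.** *Let $\mu\in[a,b]$ and $L\ge N$, and put*

$$
S(N,L)=N\min\{N,\ \log(2+L/N)\}.
$$

*Then $|G\rangle$ is prepared to error $2^{-L}$ by a circuit on $N$ qubits of depth $O(N)$ and size $O(S(N,L))$. If $2^{-N/2}\le\sigma/(b-a)\le1$ and $N$ exceeds an absolute constant, every circuit with this error has $\Omega(S(N,L))$ two-qubit gates.*

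Both lower bounds still hold if ancillas are allowed and the output qubits may be placed on the line in any order.

### 2.2 Circuit Primitives

An *ancilla* starts and ends in $|0\rangle$. A *borrowed* qubit starts in an arbitrary state and is restored. A circuit *block-encodes* an operator if it applies that operator when certain *flag* qubits start in, and are projected onto, $|0\rangle$. Preparing a nonzero vector means preparing its normalization.

We use three standard facts about $w$ adjacent qubits.

**(P1)** Qubit permutations, quadratic phases $\exp(i\sum\theta_{ij}x_ix_j)$ and the quantum Fourier transform (QFT) have depth $O(w)$, by swap networks [10]. The same depth therefore suffices, without ancillas, for the modular addition to a register of any integer affine function of the other bits [11]. To XOR the carry onto another qubit, add with that qubit as the top bit and then subtract without it.

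**(P2)** A multiply controlled NOT or $Z$ has size $O(w)$, given one borrowed qubit. The Toffoli ladder of [12, Lemma 7.2] is local when its controls lie on alternate sites and it borrows the sites between them. Lemma 7.3 of [12] combines the ladders for the odd and even sites.

**(P3)** Any unitary has size $2^{O(w)}$ [12]. Hence any contraction has a block-encoding of that size with one flag. This also settles all cases in which the number of qubits is bounded.

Call a state *anchored* if it has overlap $\Omega(1)$ with a product state.

A Gaussian restricted to any interval of integers is anchored. To see this, scale its maximum to 1 and let $J$ be the interval on which it is at least $1/2$. By log-concavity it is at most $2^{-t}$ beyond distance $t|J|$ from its maximum, for $t\ge1$. Its squared norm is therefore $O(|J|)$. The interval $J$ contains a dyadic interval of length at least $|J|/4$, and the uniform state on a dyadic interval is a product state.

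In the next two lemmas, "cost" refers to size and depth simultaneously, and $T$ is at least the number of qubits used.

**Lemma 3.** *(a) If a circuit of cost $T$ yields a vector of norm $\Omega(1)$ when its flags are projected onto zero, that vector can be prepared exactly at cost $O(T)$ with two more ancillas.*

*(b) If each of $O(1)$ anchored states $\psi_j$ can be prepared at cost $T$, the map $|j\rangle|0\rangle\mapsto|j\rangle|\psi_j\rangle$ can be implemented at cost $O(T)$ with $O(1)$ more ancillas.*

**Lemma 4 (removing ancillas).** *For each constant $t_0$ there is a constant $t$ with the following property. Suppose the $n$-qubit states $\psi_v$, $v\in\{0,1\}^{t+1}$, are anchored and can be prepared at cost $T$ with $t_0$ ancillas. Then any state $\sum_v\alpha_v|\psi_v\rangle|v\rangle$ can be prepared at cost $O(T)$ with no ancillas.*

Fixing the last $t+1$ bits of $|G\rangle$ leaves a Gaussian on $n=N-t-1$ qubits. If $\mu\in[a,b]$, its centre lies in $[-1,2^n]$. Approximating each of these Gaussians to error $\epsilon$ approximates $|G\rangle$ to error $\epsilon$, and the approximations are anchored when $\epsilon$ is small. **It therefore suffices to prove both upper bounds with $O(1)$ ancillas.**

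### 2.3 Exact Block-Encodings of Gaussian Weights

The first lemma applies many factors with a single flag. It uses the familiar action of matchgates as rotations of Majorana operators [13].

**Lemma 5.** *Let $\lambda_j:\{0,1\}\to[0,1]$. The diagonal operator $\prod_{j=1}^K\lambda_j(x_j)$ has a block-encoding of depth $O(K)$ with one flag and $K+1$ borrowed qubits. So does its controlled version.*

*Proof.* Interleave the borrowed qubits $0,\dots,K$ with the data, and define $\gamma_j=Z_0\cdots Z_{j-1}X_j$ on them. These operators square to $I$ and anticommute in pairs. Put

$$
V_j=\exp(\tfrac12\theta_j\gamma_j\gamma_{j-1}),\qquad \sin\theta_j=\lambda_j(x_j).
$$

Since $\gamma_j\gamma_{j-1}=iY_{j-1}X_j$, this gate is local. Conjugation by $V_j$ sends $\gamma_{j-1}$ to $\cos\theta_j\,\gamma_{j-1}+\sin\theta_j\,\gamma_j$ and fixes $\gamma_0,\dots,\gamma_{j-2}$.

Let $V=V_K\cdots V_1$. The unitary $\Gamma=V\gamma_0V^\dagger$ is then a linear combination of the $\gamma_j$, in which $\gamma_K$ has coefficient $\prod_j\sin\theta_j$. Hence

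$$
\tfrac12(\gamma_K\Gamma+\Gamma\gamma_K)=\prod_j\lambda_j(x_j)\otimes I .
$$

To block-encode the left side, apply a Hadamard to the flag, then $\gamma_K$ if the flag is 0, then $\Gamma$, then $\gamma_K$ if the flag is 1, and finally another Hadamard. Each step takes $O(1)$ sweeps along the line.

For the controlled version, carry the control along the sweeps and use $\theta_j=\pi/2$ when it is off. ∎

**Lemma 6.** *For $J_{ij}\ge0$, the $n$-qubit operator $\exp(-\sum_{i<j}J_{ij}x_ix_j)$ has a block-encoding of depth $O(n)$ with $n/10+O(1)$ flags.*

*Proof.* First give each data qubit its own flag, which travels with it. Run the swap network in which labels $i<j$ meet in layer $i+j-2$. When they meet, rotate their flags in the span of $|00\rangle$ and $|11\rangle$, through the angle whose cosine is $e^{-J_{ij}x_ix_j}$. Leave $|01\rangle$ and $|10\rangle$ fixed. Restore the order at the end.

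Expand the all-zero matrix element as a sum over histories of the flags. In a history where some flag changes, let $i$ be the least label whose flag does so. A label $j>i$ has met only labels below $i$ before it meets $i$, so its flag is then zero. Flag $i$ can thus be raised but never lowered. Only the all-zero history contributes, and its amplitude is the required product.

To use fewer flags, divide the data into 20 nearly equal groups. Assign each term to one pair of groups containing its two bits. Run the construction on each pair of groups in turn, with the same $2\lceil n/20\rceil$ flags. After each run, flip one fresh flag unless all the shared flags are zero. ∎

To reach $O(1)$ flags we need multiplication in borrowed space. The next lemma adapts the Toom–Cook phase circuits of Kahanamoku-Meyer and Yao [14] to a line.

**Lemma 7.** *Let $u,y,z$ be disjoint registers of at most $w$ bits. With $4w$ borrowed qubits and no ancillas, the phase $e^{i\phi uyz}$ has depth $O(w)$ for every real $\phi$. The same holds for the modular addition of $\pm uy$ to $z$.*

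**Lemma 8.** *Let $U$ and $Y$ be the values of two equal or disjoint registers of at most $w$ bits, whose lengths sum to $l$. For $\kappa\ge0$, the operator $e^{-\kappa2^l}e^{-\kappa UY}$ has a block-encoding of depth $O(w)$ with $O(1)$ ancillas and flags and $11w+4$ borrowed qubits. So does its controlled version.*

*Proof.* Form a register $z$ from $l$ borrowed bits and one ancilla as its top bit, so that $z<2^l$. Then:

1. Apply the weight $e^{-\kappa(2^l-z)}$.
2. Add $UY$ to $z$. This cannot overflow.
3. Apply the weight $e^{-\kappa z}$ to the new value.
4. Subtract $UY$.

Both weights are products of one-bit factors in $[0,1]$, so Lemma 5 applies. Their product is $e^{-\kappa2^l}e^{-\kappa UY}$, whatever the initial value of $z$.

If the two registers coincide, take a borrowed register $d$ with an ancilla as its top bit, and add $UY$ in the form $U(d+Y)-Ud$. At most $2w+w+4(2w+1)$ qubits are borrowed. For the controlled version, control only steps 1 and 3. ∎

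### 2.4 Exact Circuits for Normal Distributions

We now prove the upper bound in Theorem 1. Call $h(k)=e^{-Ak^2-Bk}$, with $A,B\ge0$, a *decreasing Gaussian*.

**Step 1: decreasing Gaussians suffice.** Consider any Gaussian restricted to a subinterval of $[0,2^n)$. Split it at its centre into at most two monotone pieces. A piece of length $J$ is proportional to some $h(j)$, with $0\le j<J$ and $k=k_0\pm j$.

Prepare $h$ on $\lceil\log J\rceil$ qubits and flag the values $j\ge J$. Since $h$ decreases, at least half the squared norm survives, so Lemma 3(a) applies. Map $j$ to $k$ by (P1), complementing the bits first if needed.

The two pieces are anchored and orthogonal. Prepare them with the right weights under a label qubit by Lemma 3(b), apply a Hadamard to the label, and amplify its zero outcome. This reduction multiplies the depth by a constant, and adds $O(n)$ depth and $O(1)$ ancillas.

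**Step 2: preparation with $n/10+O(1)$ ancillas.** Following [4], write $k=\sum_i2^ik_i$ and

$$
h(k)=p(k)\exp\Big(-2A\sum_{i<j}2^{i+j}k_ik_j\Big),\qquad p(k)=\prod_ie^{-a_ik_i},\qquad a_i=A4^i+B2^i .
$$

Prepare the product state $p$ and apply Lemma 6. The success amplitude is $\|h\|/\|p\|$.

Let $t$ be the number of indices with $a_i\le1$. Since $a_{i+1}\ge2a_i$, we have $\|p\|^2=\prod_i(1+e^{-2a_i})=O(2^t)$. Also $h(k)\ge e^{-4}$ for $k<2^t$, so $\|h\|^2=\Omega(2^t)$. Lemma 3(a) therefore prepares $h$ in depth $O(n)$. By Step 1, the same bounds hold for every Gaussian restricted to an interval.

**Step 3: preparation with $O(1)$ ancillas.** Let $r=\lfloor n/4\rfloor$. Write $h=h_{\rm core}+h_{\rm tail}$, where the core is the restriction to $k<2^{n-r}$. Step 2 prepares the core on the last $n-r$ qubits, using the first $r$ as ancillas.

For the tail, write $k=u+y$, where $u$ is a multiple of $2^r$ and $0\le y<2^r$. Define

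$$
v(k)=\mathbf 1[u\ge2^{n-r}]\,h(u)\,e^{-By},\qquad\text{so that}\qquad h_{\rm tail}(k)=e^{-Ay(2u+y)}v(k).
$$

Step 2 prepares the $u$-dependent factor of $v$ on the first $n-r$ qubits, using the last $r$ as ancillas. One-qubit gates then supply $e^{-By}$. Both $h_{\rm core}$ and $v$ are anchored.

Put $X=A2^{n+r}$. Cut $u$ and $y$ into $O(1)$ groups of at most $\lceil n/20\rceil$ consecutive bits. Then $Ay(2u+y)$ is a sum of $O(1)$ terms $\kappa UY$ as in Lemma 8, each with $\kappa2^l\le2X$. For each term, the other data qubits provide enough borrowed space. We can thus block-encode $\lambda e^{-Ay(2u+y)}$, with $\lambda=e^{-O(X)}$, in depth $O(n)$ with $O(1)$ ancillas.

By Lemma 3(b), prepare

$$
|0\rangle|h_{\rm core}\rangle+\lambda^{-1}|1\rangle|v\rangle .
$$

Apply the block-encoding controlled on the label, and then a Hadamard to the label. Projecting the label and flags onto zero turns this vector into $h/\sqrt2$. The success amplitude is $\Omega(1)$ provided that $\lambda^{-1}\|v\|=O(\|h\|)$.

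Since $Ay(2u+y)\le2X$, there is an absolute constant $C$ with

$$
\lambda^{-1}\|v\|\le e^{CX}\|h_{\rm tail}\| .
$$

If $X\le1$, the right side is at most $e^C\|h\|$. If $X>1$, we use

$$
\|h_{\rm tail}\|\le2^{n/2}e^{-A4^{n-r}}\le2^{n/2}e^{-2^{n/4}X}.
$$

For $n$ above an absolute constant this gives $e^{CX}\|h_{\rm tail}\|\le1\le\|h\|$.

In both cases Lemma 3(a) prepares $h$ in depth $O(n)$ with $O(1)$ ancillas. Step 1 and Lemma 4 now give $|G\rangle$ exactly, on $N$ qubits, in depth $O(N)$. The size is consequently $O(N^2)$. ∎

### 2.5 Smaller Circuits at Finite Error

For Theorem 2 we run the exact circuit on only $O(\log L)$ qubits and then interpolate. Ordinary Fourier interpolation [5–8] would cost $O(n\log L)$ gates. The next lemma reduces this when $L$ is close to $n$.

**Lemma 9.** *Let $L\ge n$ and $M=2^m=\Theta(L)$, with $n/m$ above a sufficiently large constant. Suppose the unit vector $\sum_{j<M}\beta_j|j\rangle$ can be prepared in depth $O(m)$ with $O(m)$ ancillas. Then*

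$$
2^{-n/2}\sum_{k<2^n}\sum_{j<M}\beta_je^{2\pi ijk/2^n}|k\rangle
$$

*can be prepared to error $2^{-L}$ with $O(1)$ ancillas, depth $O(n)$ and size $O(n\log(2+L/n))$.*

We now prove the upper bound in Theorem 2. Consider $g$ on $n\le N$ qubits with centre $c\in[-1,2^n]$. Note that $S(n,L)$ increases with $n$.

**Step 1: shorten the interval.** Let $D=C(s\sqrt L+1)$ with $C$ large. By the Gaussian tail bound, restricting $g$ to any set containing the grid points with $|k-c|\le D$ changes the state by at most $2^{-L-1}$.

If $2^n>8D$, those points lie in two adjacent dyadic blocks, each of length at most $4D$. We can prepare the Gaussian on their union in a smaller register. A sweep of CNOT and $X$ gates then expands its leading bit into the label of the block.

We may therefore assume $2^n\le8D$. If $n=O(\log L)$, Theorem 1 gives size $O(n^2)=O(S(n,L))$. From now on $n/\log L$ exceeds a large constant.

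**Step 2: approximate by a short Fourier series.** Put $x=k/2^n$, and rescale $c$ and $s$ by the same factor. The amplitude becomes $f(x)=e^{-(x-c)^2/2s^2}$, with $c\in[-2^{-n},1]$ and $s=\Omega(L^{-1/2})$. We use Gaussian smoothing of a coarse grid, as in [2, 15].

For a small constant $\eta$, set $\tau=\eta/\sqrt L\le s/\sqrt2$. Let $M=2^m$ be the least power of two that is at least $L/\eta^2$, and put $y_p=4p/M$. Let $f_1$ be $f$ with $s$ replaced by $s_1=\sqrt{s^2-\tau^2}$. Writing $k_\tau$ for the density of $\mathcal N(0,\tau^2)$, we have $f_1*k_\tau=(s_1/s)f$. Define

$$
H(x)=\frac4M\sum_{p=-M/2}^{M/2-1}f_1(y_p)\sum_{l\in\mathbb Z}k_\tau(x-y_p-4l)=\sum_{j\in\mathbb Z}\hat H_je^{i\pi jx/2},
$$

where

$$
\hat H_j=e^{-\pi^2\tau^2j^2/8}\cdot\frac1M\sum_{p=-M/2}^{M/2-1}f_1(y_p)e^{-2\pi ijp/M}.\tag{1}
$$

For $x\in[0,1]$ we make three estimates.

- Replacing $H(x)$ by $\frac4M\sum_{p\in\mathbb Z}f_1(y_p)k_\tau(x-y_p)$ changes only terms centred at distance at least 1 from $x$. The change is $e^{-\Omega(1/\tau^2)}$.
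- The new summand is a Gaussian in $y_p$ of width $\tau s_1/s\ge\tau/\sqrt2$. By Poisson summation, the sum is within $e^{-\Omega(\tau^2M^2)}$ of the integral $(s_1/s)f(x)$.
- Keeping only $-M/2\le j<M/2$ changes $H$ by $O(\tau^{-1})e^{-\Omega(\tau^2M^2)}$.

Both $1/\tau^2$ and $\tau^2M^2$ are at least $L/\eta^2$. For small $\eta$, the truncated series $H_M$ is therefore within $2^{-2L}$ of $(s_1/s)f$ on $[0,1]$. Parseval's identity gives

$$
\Omega(\min\{s,1\})\le2^{-n-2}\sum_{k<2^n}|H_M(k/2^n)|^2\le\sum_{j=-M/2}^{M/2-1}|\hat H_j|^2\le\frac1M\sum_pf_1(y_p)^2=O(\min\{s,1\}).\tag{2}
$$

**Step 3: prepare the coefficients.** Prepare the samples $f_1(y_p)$ on $m$ qubits by Theorem 1, and apply the inverse QFT. It remains to apply the Gaussian factor in (1).

Store $j$ in two's complement, and temporarily complement the lower bits when the sign bit is set. Then $|j|$ is the value of the lower bits plus the sign bit. So $j^2$ is a quadratic polynomial in the bits with nonnegative coefficients, and Lemmas 5 and 6 block-encode the factor.

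By (2) the success amplitude is $\Omega(1)$. The coefficient state is thus prepared exactly, in depth $O(m)$ with $O(m)$ ancillas.

**Step 4: interpolate.** Apply Lemma 9 with $n+2$ qubits and error $2^{-2L}$. The shift of $j$ by $M/2$ is undone by one-qubit phases. This prepares the samples $H_M(k/2^n)$ for $k<2^{n+2}$.

Treat the two leading bits as flags. By (2) they are zero with amplitude $\Omega(1)$, so Lemma 3(a) applies. The resulting error is $O(L^{1/4}2^{-2L})\le2^{-L-1}$. Together with Step 1 and Lemma 4, this proves the upper bound. ∎

### 2.6 Lower Bounds

A gate across a cut of the line multiplies the Schmidt rank by at most 4. An output of rank $\rho$ thus needs at least $\frac12\log\rho$ gates across that cut, all in different layers.

**Lemma 10.** *If $u_1,\dots,u_\rho$ are distinct reals, and so are $t_1,\dots,t_\rho$, then $E=[e^{u_it_j}]$ is invertible. If both sets lie in $[-1,1]$ and have separation at least $\delta\in(0,1]$, then $\|E^{-1}\|\le\rho!\,e^{2\rho}\delta^{-2\rho}$.*

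*Proof.* The Harish-Chandra–Itzykson–Zuber formula [16] states that

$$
\det E=\frac{\prod_{i<j}(u_j-u_i)(t_j-t_i)}{\prod_{p=1}^{\rho-1}p!}\int_{U(\rho)}e^{\operatorname{tr}(\operatorname{diag}(u)V\operatorname{diag}(t)V^\dagger)}\,dV,
$$

with $dV$ the Haar probability measure. The integral is positive, which gives invertibility.

Under the second hypothesis the integral lies in $[e^{-\rho},e^\rho]$. Applying the formula also to each cofactor bounds every entry of $E^{-1}$ by $(\rho-1)!\,e^{2\rho}\delta^{-2\rho}$. The norm is at most $\rho$ times this. ∎

Fix a cut and write $k=k_0+u+t$. Here $k_0$ comes from any bits that we hold fixed, and $u$ and $t$ come from the free bits on the two sides. With $z=k_0-c$,

$$
g(k)=e^{-(z+u)^2/2s^2}\cdot e^{-ut/s^2}\cdot e^{-(2zt+t^2)/2s^2}.\tag{3}
$$

**Exact preparation.** Leave all bits free. By (3) and Lemma 10, a cut with $l$ output qubits on one side has rank $2^{\min\{l,N-l\}}$. There is such a cut for each $l=1,\dots,N-1$. Summing $\frac12\min\{l,N-l\}$ gives the size bound in Theorem 1, and the middle cut gives the depth bound. ∎

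**Approximate preparation.** The hypothesis of Theorem 2 gives $2^{N/2}\le s\le\sqrt2\cdot2^N$. Let $\nu=\lfloor\log s\rfloor$ and $n=\lfloor N/100\rfloor$. Take the dyadic block of length $2^\nu$ that contains $\lfloor c\rfloor$, and let $k_0$ be its first point. Leave free only the $3n$ leading bits within this block.

At least $n$ cuts have $n$ or more free bits on each side. For such a cut, $u/s$ and $t/s$ each take at least $2^n$ values in $[0,1]$, with separation at least $2^{-3n-1}$. The outer factors in (3) are at least $e^{-1/2}$, and $\|g\|\le2^{N/2}$.

Put $\rho=\min\{2^n,\lceil2+L/N\rceil\}$, so that $\rho!\le2^{n\rho}$ and $n\rho\le L/25$. By Lemma 10, for large $N$ the amplitude matrix of $|G\rangle$ has a $\rho\times\rho$ submatrix with least singular value at least

$$
2^{-N/2-8n\rho}\ge2^{-0.82L}>2^{-L}.
$$

The same submatrix is invertible for every state within $2^{-L}$ of the target, with any ancillas fixed to zero. Each of the $n$ cuts therefore has rank at least $\rho$. The circuit has at least $\frac n2\log\rho=\Omega(S(N,L))$ two-qubit gates. ∎

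### 2.7 Resource Comparison

| Method | Error | Cost | Ancillas | Conditions |
|---|---|---|---|---|
| MPS layers [1] | $\epsilon$ | $\tilde O(\epsilon^{-1.74})$ gates | 0 | numerical fit |
| Singular value transformation [3] | $2^{-L}$ | $O(NL)$ gates | 3 | fixed interval |
| Pair factorization [4] | 0 | $O(N^2)$ gates | $\Theta(N)$ | repeat until success |
| Fourier duality [9] | $e^{-\Omega(N^2)}$ | depth $O(N)$ | 0 | $(b-a)/\sigma=\Omega(N)$ |
| Theorem 1 | 0 | depth $\Theta(N)$, $\Theta(N^2)$ gates | 0 | none |
| Theorem 2 | $2^{-L}$ | depth $O(N)$, $\Theta(S(N,L))$ gates | 0 | as stated |

For example, error $2^{-N^\gamma}$ with any fixed $\gamma>1$ costs $\Theta(N\log N)$ gates. The cost reaches the order of exact preparation only when the error is doubly exponentially small in $N$.

### 2.8 Consequence for Monte Carlo Integration

A state error $\epsilon$ biases the mean of a function bounded by 1 by at most $2\epsilon$ [1]. For target accuracy $\delta$, take $N=\Theta(\log(1/\delta))$ as in [1], and $L=N$. Each preparation then uses $O(\log(1/\delta))$ gates.

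Amplitude estimation [17] makes $O(1/\delta)$ calls, so loading costs $O(\delta^{-1}\log(1/\delta))$ gates in total. The corresponding estimate in [1] is $\tilde O(\delta^{-2.74})$.

## 3 Discussion

On a line, exact preparation of a normal distribution takes depth $\Theta(N)$ and $\Theta(N^2)$ gates, whether or not ancillas are available. In the range of Theorem 2, the Schmidt ranks across the cuts also determine the gate count up to a constant factor.

These results are asymptotic, and we report no simulations or experiments. The constants are large, so the shallow circuits of [1] should remain preferable on present hardware.

As in [1], gates have arbitrary angles, and compiling them to a finite gate set adds a cost that depends on the precision. We have not optimized the classical computation of the angles. For Theorem 2, the exact construction is used only on $O(\log L)$ qubits, so its normalizing sums have polynomially many terms in $L$.

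The optimal cost with all-to-all connectivity, and the extension to correlated multivariate normal distributions, are not settled here.

## Supplementary Note

### Amplification and Control: Proof of Lemma 3

(a) This is exact amplitude amplification [17, 3]. Rotate one new flag so that the success amplitude falls to $\sin(\pi/(4j+2))$ for some integer $j=O(1)$. Then $j$ Grover iterations succeed with certainty. The reflections come from (P2), borrowing the second new qubit.

(b) Let $W$ prepare $\psi_j$, and let $\pi$ be a product state that has constant overlap with it. Consider the following circuit: prepare $\pi$, apply $W^\dagger$, flip a new flag unless all qubits of $W$ are zero, and apply $W$. Its flag-zero output is $\langle\psi_j|\pi\rangle|\psi_j\rangle$. Amplify it by (a).

The amplified circuit consists of $O(1)$ layers of one-qubit gates, $O(1)$ multiply controlled gates, and conjugating pairs $W^\dagger,W$. Control the first two kinds on the label being $j$. By sweeps and (P2), this has cost linear in the number of qubits. For any other label, the pairs cancel and the circuit is the identity.

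Repeat for each $j$, and correct any overall phases on the label. ∎

### Removing Ancillas: Proof of Lemma 4

We use Householder reflections. Absorb phases into the $\alpha_v$ so that $\langle0|\psi_v\rangle\ge0$, and let $\varphi_v$ be the normalization of $|0\rangle+|\psi_v\rangle$. Then

$$
(I-2|\varphi_v\rangle\langle\varphi_v|)\,|0\rangle=-|\psi_v\rangle .
$$

The sum has norm at least $\sqrt2$. Lemma 3(b), a Hadamard on the label, and Lemma 3(a) therefore prepare $\varphi_v$. It is anchored, since its overlap with $|0\rangle$ is at least $1/\sqrt2$.

Write $v=(z,y)$, with $z$ one bit and $y\in\{0,1\}^t$. If $t$ is a large enough constant, the last $t$ qubits can serve as all the ancillas. Lemma 3(b), followed by $X$ gates, then gives for each $y$ a circuit on $n+t+1$ qubits with

$$
W_y|0^n\rangle|z\rangle|0^t\rangle=|\varphi_{zy}\rangle|z\rangle|y\rangle\qquad(z=0,1).
$$

Let $R$ negate the states in which every qubit other than $z$ is zero. It has linear size by (P2), borrowing $z$. As an identity of operators,

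$$
W_yRW_y^\dagger=I-2\sum_z|\varphi_{zy},z,y\rangle\langle\varphi_{zy},z,y| .
$$

This sends $|0^n,z,y\rangle$ to $-|\psi_{zy},z,y\rangle$. It acts as the identity when the last $t$ qubits differ from $y$.

Prepare $-|0^n\rangle\sum_v\alpha_v|v\rangle$ by (P3), and apply these $2^t$ reflections. ∎

### Multiplication in Linear Depth: Proof of Lemma 7

Let $D(w)$ be the worst-case depth for the phase $e^{i\phi uyz}$. Cut each register into 100 digits of at most $\lceil w/100\rceil$ bits, and regard the digits as the coefficients of a polynomial. The product of the three polynomials has degree at most 297.

Interpolation at $0,1,\dots,297$ writes $uyz$ as a real linear combination of 298 products $e_1e_2e_3$. Here $e_1,e_2,e_3$ are linear forms with nonnegative integer coefficients in the bits of $u,y,z$ respectively. Their values are below $2^{w'}$, where $w'=w/100+O(1)$.

**One product.** Borrow three $w'$-bit registers $d_1,d_2,d_3$. Adding $e_l$ to $d_l$ gives $d_l'=d_l+e_l-2^{w'}P_l$, where $P_l$ is the carry. Hence

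$$
e_l\,pq=d_l'\,pq-d_l\,pq+2^{w'}P_l\,pq.\tag{4}
$$

Use (4) for $l=1,2,3$ in turn, with $(p,q)$ equal to $(d_2,d_3)$, $(e_1,d_3)$ and $(e_1,e_2)$. This expresses $e^{i\theta e_1e_2e_3}$ through eight calls to $e^{\pm i\theta d_1d_2d_3}$, together with $O(1)$ additions and $O(1)$ corrections $e^{i\theta'P_lpq}$.

**Corrections.** The register of $q$ is disjoint from those on which $p$ and $P_l$ depend. Complementing it sends $q$ to $q_{\max}-q$.

Let $F$ complement that register when $P_l=1$. To implement $F$, take a borrowed qubit and perform the following twice: apply CNOTs from it to the register, then XOR $P_l$ onto it by (P1). Now

$$
Fe^{-i\theta'pq/2}F\,e^{i\theta'pq/2}=e^{i\theta'P_l\,p\,(q-q_{\max}/2)} .
$$

The missing phase is proportional to $2^{w'}P_l\,p=(d_l+e_l-d_l')p$. It consists of quadratic phases before and after an addition, which is then undone. Each correction thus has depth $O(w)$.

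**Parallel execution.** A recursive call occupies a block of $7w'$ qubits. For large $w$, the $4w$ borrowed qubits hold 50 disjoint contiguous blocks and one more qubit.

Apart from phases, every step above changes only its own block, so steps for different products commute. Process 50 products at a time. Run their recursive calls in parallel and their other steps in sequence. Six batches suffice, so

$$
D(w)\le48\,D(w/100+O(1))+O(w).
$$

With (P3) for bounded $w$, this gives $D(w)=O(w)$. Conjugating the phase by the QFT on $z$ gives the modular addition. ∎

### Fourier Interpolation: Proof of Lemma 9

Define the product vectors

$$
e_{K,K'}(\xi)=\bigotimes_{l=K+1}^{K'}\frac{|0\rangle+e^{i\xi2^{-l}}|1\rangle}{\sqrt2}.
$$

It suffices to prepare $\Phi=\sum_j\beta_j|j\rangle\,e_{m,n}(2\pi j)$, because a QFT then turns $|j\rangle$ into $e_{0,m}(2\pi j)$.

A $w$-qubit *carrier* register holding an integer $p$ can emit $e_{K,K'}(p\omega)$, for any fixed real $\omega$. It moves past $K'-K$ qubits in the state $|+\rangle$, applying a controlled phase at each swap. This has size $O(w(K'-K))$ and depth $O(w+K'-K)$.

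Using the $j$ register as carrier, and moving it back afterwards, gives size $O(nm)$ and depth $O(n)$. Fix a small constant $\delta>0$. If $L>n^{1+\delta}$, then $m=O(\log(L/n))$ and we are done.

Assume now that $L\le n^{1+\delta}$ and that $n$ is large. We shrink the carrier as it moves. This combines sequential MPS generation [18] with multiscale polynomial interpolation, which is used for classical tensor trains in [19].

**Scales and carriers.** Let $C\ge3$ bound the number of calls that Lemma 3(a) makes to a circuit of success amplitude at least $1/3$. Let $q$ be least with $C^q\ge\log n$, and put

$$
K_i=\lceil nC^{2(i-q)}\rceil,\qquad\omega_i=2^{K_i/2}\qquad(0\le i\le q).
$$

Let $\rho_i$ be the least power of two that is at least $8L/K_i$. Then $K_q=n$, $K_0=\Theta(n/\log^2n)$, $K_{i+1}\ge4K_i$ and $\rho_i=O(n^\delta\log^2n)$.

Let $\ell_0,\dots,\ell_{\rho_i-1}$ be the Lagrange polynomials for the nodes $p\omega_i$, $0\le p<\rho_i$. With $w_0=1$ and $w_p=1/\rho_i$ for $p\ge1$, define

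$$
\chi_i(\xi)=\sum_pw_p^{-1}\ell_p(\xi)|p\rangle\quad(i<q),\qquad\chi_q=1 .
$$

For complex $|\xi|\le\omega_i$ and $p\ge1$, the product formula gives $|\ell_p(\xi)|\le\rho_i\binom{\rho_i-1}{p}|\xi|/\omega_i$. Since $\sum_p\ell_p=1$, it follows that

$$
\big\|\chi_i(\xi)-|0\rangle\big\|\le\rho_i^22^{\rho_i}|\xi|/\omega_i\le2^{-K_i/8}\qquad\text{for }|\xi|\le2^{K_i/4}.\tag{5}
$$

The intermediate vectors are

$$
\Phi_i=\sum_j\beta_j|j\rangle\,e_{m,K_i}(2\pi j)\,\chi_i(2\pi j).
$$

They have norm $1+o(1)$, and $\Phi_q=\Phi$.

**Preparing $\Phi_0$.** Let the $j$ register emit bits $m+1,\dots,K_0$. Expand

$$
\chi_0(2\pi j)=|0\rangle+\sum_{d=1}^{\rho_0-1}(j/M)^da_d .
$$

By (5) and Cauchy's estimate on the circle $|\xi|=2\pi M$, the vectors $a_d$ satisfy $\sum_d\|a_d\|\le1$.

The operator $j/M$ is a combination of one-bit projectors with total weight below 1, so it can be block-encoded. Its powers are block-encoded using fresh flags. A linear combination of these powers [20], each paired with a (P3) circuit for $a_d$, block-encodes $|j\rangle\mapsto\frac12|j\rangle\chi_0(2\pi j)$. This uses $(m\rho_0)^{O(1)}$ gates and qubits, which is at most $\sqrt n$ if $\delta$ is small.

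Move the $j$ register back and amplify. This prepares $\Phi_0$ with size $T_0=O(mK_0)$ and depth $O(K_0)$.

**Passing to the next scale.** Put $F_i(\xi)=e_{K_i,K_{i+1}}(\xi)\otimes\chi_{i+1}(\xi)$. Define a linear map on the carrier by $A_i|p\rangle=w_pF_i(p\omega_i)$. By (5), its Frobenius norm is at most 2.

The vector $A_i\chi_i(\xi)$ is the Lagrange interpolant of $F_i$. The function $F_i$ is entire, and by (5) it has norm $O(1)$ on $|\zeta|\le2^{K_i}$. For $\xi=2\pi j$, Hermite's remainder formula gives

$$
F_i(\xi)-A_i\chi_i(\xi)=\frac1{2\pi i}\oint_{|\zeta|=2^{K_i}}\frac{F_i(\zeta)}{\zeta-\xi}\prod_{p<\rho_i}\frac{\xi-p\omega_i}{\zeta-p\omega_i}\,d\zeta .
$$

Each factor in the product has modulus at most $2\rho_i\omega_i2^{-K_i}\le2^{-K_i/4}$. Hence $\|A_i\Phi_i-\Phi_{i+1}\|=O(2^{-2L})$. Iterating shows that $A_{i-1}\cdots A_0\Phi_0$ is within $O(2^{i-2L})$ of $\Phi_i$. For $i=q$, the error after normalization is below $2^{-L}$.

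To block-encode $A_i/2$, let the carrier emit $e_{K_i,K_{i+1}}(p\omega_i)$. Then apply the contraction $|p\rangle\mapsto\frac12w_p\chi_{i+1}(p\omega_i)$ by (P3), at size $\rho_i^{O(1)}\le\sqrt n$.

At the last scale, stop emitting $\log\rho_i$ bits early. Use the contraction $|p\rangle\mapsto\frac12w_p\,e_{n-\log\rho_i,\,n}(p\omega_i)$ to turn the carrier itself into the final bits.

Each step succeeds with amplitude $\frac12+o(1)$, and we apply Lemma 3(a) after each one.

**Cost.** For $i<q$, the circuit for scale $i$ occupies the first $K_i+O(\sqrt n)\le K_{i+1}$ qubits. Its ancillas are output qubits that have not yet been filled. Only the last scale needs extra qubits, and it needs $O(1)$ of them.

The sizes satisfy $T_{i+1}\le CT_i+O(K_{i+1}\log\rho_i)$. Since $C^{q-i}K_i=O(nC^{i-q})$ and $m=O(\log n)$,

$$
T_q=O\Big(nmC^{-q}+n\sum_{i<q}C^{i-q}\big(\log(2+L/n)+q-i\big)\Big)=O\big(n\log(2+L/n)\big).
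$$

The depths obey the same recursion without the factors $m$ and $\log\rho_i$, so the final depth is $O(n)$. ∎
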